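\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf The Fujita problem for classical and fractal Chipot--Weissler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $u_t=\Delta u+u^p-\mu|\nabla u|^q$ is the standard model for the competition between a superlinear source and gradient damping. We determine when it has positive global solutions in $\R^N$, a question that goes back to a 2001 survey of Souplet. In the range $2p/(p+1)<q<p\le1+2/N$, which had remained open, every positive solution blows up in finite time. For $q=2p/(p+1)$ and $p<1+2/N$, global solutions exist if and only if $\mu\ge\mu_*$, and we find the exact asymptotics of $\mu_*$ as $p\uparrow 1+2/N$. At the endpoint they exist for every $\mu>0$. We also classify the existence of bounded global solutions for fractional diffusion of order $\alpha\in(1,2)$. There the critical curve has a second branch, which is not given by scaling.
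\end{abstract}

\section{Introduction}

The equation $u_t=\Delta u+u^p-\mu|\nabla u|^q$ was proposed by Chipot and Weissler \cite{CW} in order to find out whether a damping that depends on the gradient can prevent blow-up. Its theory is surveyed in \cite{S} and \cite[Sections 36--39]{QS}. We study it together with its fractal counterpart, so our equation is
\begin{equation}\label{eq}
u_t+\cL u=u^p-\mu|\nabla u|^q,\qquad x\in\R^N,\ t>0,
\end{equation}
where $\cL=(-\Delta)^{\alpha/2}$. For $\alpha<2$ this is the L\'evy operator
\begin{equation}\label{L}
\cL v(x)=c_{N,\alpha}\int_{\R^N}\frac{2v(x)-v(x+h)-v(x-h)}{|h|^{N+\alpha}}\,dh .
\end{equation}
Throughout, $N\ge1$, $1<\alpha\le2$, $p>1$, $q>1$, $\mu>0$, and
\begin{equation}\label{ini}
u(\cdot,0)=u_0\in W^{1,\infty}(\R^N),\qquad u_0\ge0,\quad u_0\not\equiv0 .
\end{equation}

Each of the two nonlinear terms has a critical exponent of its own.
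\begin{itemize}
\item {\it The source.} If $\mu=0$, all solutions blow up in finite time exactly when $p\le p_F=1+\alpha/N$; see \cite{F,Su,W}.
\item {\it The absorption.} If the source is removed, the mass of an integrable solution decreases, and its limit is positive exactly when $q>q_c=(N+\alpha)/(N+1)$. For L\'evy diffusion this is a theorem of Karch and Woyczy\'nski \cite{KW}; for $\alpha=2$ see \cite{BK,BKL} and the references there.
\end{itemize}

The question of a Fujita-type theorem for the full equation with $\alpha=2$ was raised by Souplet \cite{S}. The known results, as summarized by Jleli, Samet and Souplet \cite{JSS}, are the following.

(a) Positive global solutions exist if $p>p_F$, if $q<2p/(p+1)$, or if $q=2p/(p+1)$ and $\mu$ is large.

(b) They also exist if $q\ge p$. Recently Souplet and Torebek \cite{ST} proved that in this range every solution whose datum is in $C^1_b$ and tends to zero at infinity is global.

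(c) There are none if $q=2p/(p+1)$, $p<p_F$ and $\mu$ is small. This was proved by Mitidieri and Pohozaev \cite{MP} with test functions; see \cite{FL} for extensions to quasilinear inequalities.

Thus blow-up of all solutions was known only on one curve in the $(p,q)$-plane, and only for small $\mu$. The region $2p/(p+1)<q<p\le p_F$ is recorded as open in \cite[Section 1]{JSS}. (The condition on $p$ is misprinted there as $p>p_F$, a case which the same paragraph settles by comparison.) We settle this region, the rest of the critical curve, and the corresponding problem for $\alpha<2$.

Our starting point is the idea of \cite{KW}: the balance between diffusion and a gradient term can be read from the mass $M(t)=\int u\,dx$, while the shape of the solution is that of the stable kernel. Inserting this shape into the mass identity for \eqref{eq} gives, formally,
\begin{equation}\label{formal}
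M'=\int u^p\,dx-\mu\int|\nabla u|^q\,dx\approx C\,t^{-N(p-1)/\alpha}M^p-C'\mu\,t^{-\sigma}M^q,
\end{equation}
where $\sigma=((N+1)q-N)/\alpha$. With both terms present the mass is not monotone, and the identity alone controls neither integral. We therefore turn \eqref{formal} into pointwise sub- and supersolutions. For $\alpha<2$ the mass plays a second role: its time integral is the coefficient of the spatial tail.

Section 2 contains the results. Section 3 gives the local theory and a blow-up criterion. Blow-up is derived from the evolution of mass in Section 4, and global solutions are constructed in Section 5. Section 6 treats the scale-invariant case.

We write $\jb x=(1+|x|^2)^{1/2}$ and $s_+=\max\{s,0\}$. The closed ball of radius $R$ about the origin is $B_R$, and $\|\cdot\|_r$ is the norm of $L^r(\R^N)$. The letters $c,C$ denote positive constants whose values may change.

\section{Main results and comments}

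We first recall the linear theory. The semigroup $e^{-t\cL}$ is convolution with $P_t(x)=t^{-N/\alpha}P(xt^{-1/\alpha})$, where $P$ is a smooth, positive probability density and
\begin{equation}\label{P1}
|D^jP(x)|\le C_j\jb x^{-N-\alpha},\qquad j=0,1,2,\dots
\end{equation}
For $\alpha=2$ it is a Gaussian. For $\alpha<2$,
\begin{equation}\label{P2}
\lim_{|x|\to\infty}|x|^{N+\alpha}P(x)=\kappa>0,\qquad |\nabla P_t|\le Ct^{-1/\alpha}P_t .
\end{equation}
The limit is proved in \cite{BG}. The derivative bounds follow by iterating the formula that expresses $\nabla P$ through the kernel in dimension $N+2$; see \cite{BJ}. Since $q>1$, in both cases
\begin{equation}\label{P3}
|\nabla P_t|^q\le Ct^{-\sigma}P_t .
\end{equation}
Note that $\sigma-1$ has the sign of $q-q_c$.

Define
\[
q_s(p)=\frac{\alpha p}{p+\alpha-1},\qquad
q_*(p)=\begin{cases}q_s(p),&\alpha=2,\\[1mm]
\min\Big\{q_s(p),\ \dfrac{(N+\alpha)p}{N+\alpha+1}\Big\},&\alpha<2.\end{cases}
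\]
Put $p_0=1$ if $\alpha=2$, and $p_0=1+\alpha/(N+\alpha)$ if $\alpha<2$. Then $q_*(p)=q_s(p)$ exactly when $p\ge p_0$, and $q_*(p_F)=q_c$.

By a solution we mean the maximal solution of \eqref{eq}, \eqref{ini} given by Proposition \ref{prop:local}. Above the critical curve, the damping cannot keep any solution bounded.

\begin{theorem}\label{th:blow}
Let $p\le p_F$, $q>q_*(p)$ and $\mu>0$.

{\rm(a)} If $q<p$, every solution blows up in finite time.

{\rm(b)} If $q\ge p$, every global solution tends to $+\infty$ as $t\to\infty$, locally uniformly in $x$.
\end{theorem}

We say that {\it small solutions decay} if there is a continuous function $W>0$ such that every solution with $u_0\le W$ is global and satisfies $\|u(t)\|_\infty\to0$.

\begin{theorem}\label{th:global}
If $p>p_F$ or $q<q_*(p)$, then small solutions decay for every $\mu>0$.
\end{theorem}

On the critical curve there are three different behaviors.

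\begin{theorem}\label{th:crit}
Let $p\le p_F$ and $q=q_*(p)>1$.

{\rm(a)} If $p<p_0$ or $p=p_F$, small solutions decay for every $\mu>0$.

{\rm(b)} If $\alpha<2$ and $p=p_0$, every solution blows up in finite time, for every $\mu>0$.

{\rm(c)} If $p_0<p<p_F$, there is $\mu_*=\mu_*(N,\alpha,p)\in(0,\infty)$ such that every solution blows up in finite time when $\mu<\mu_*$, and a bounded global solution exists when $\mu\ge\mu_*$.
\end{theorem}

\begin{remark}
For $\alpha=2$, these theorems and fact (b) of the Introduction answer the question completely. The Chipot--Weissler equation has no positive global solution if and only if
\[
\frac{2p}{p+1}<q<p\le1+\frac2N,\qquad\text{or}\qquad q=\frac{2p}{p+1},\quad p<1+\frac2N,\quad \mu<\mu_* .
\]
At $(p,q)=(p_F,q_c)$ an arbitrarily weak damping destroys the critical Fujita blow-up. If $p\le p_F$ and $q\ge p$, Theorem \ref{th:blow}(b) and \cite[Theorem 1.1]{ST} show that all solutions with decaying $C^1_b$ data, however small, blow up in infinite time. The existence of global solutions in Theorem \ref{th:global} was known when $\alpha=2$ or $p>p_F$.
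\end{remark}

\begin{remark}
The second branch of $q_*$ is caused by long jumps. For $\alpha<2$ and $p\le1+1/(N+\alpha)$ there are no bounded global solutions for any $q>1$ and $\mu>0$. For $\alpha=2$, in contrast, they exist for each $p$ once $q$ is close to $1$. The number $1+\alpha/(N+\alpha)$ also occurs in the theory of very singular solutions for fractional diffusion with power absorption \cite{CVW}. For $\alpha<2$ and $q\ge p$, we do not decide whether the solutions in Theorem \ref{th:blow} become unbounded in finite or in infinite time.
\end{remark}

We have no closed formula for $\mu_*$ at a fixed $p$. Near $p_F$, however, the mass equation \eqref{formal} gives its exact leading term.

\begin{theorem}\label{th:asym}
Let $I=\int P^{p_F}dx$, $J=\int|\nabla P|^{q_c}dx$ and $\vartheta=q_c/\alpha\in(0,1)$. Then
\[
\lim_{p\uparrow p_F}\frac{\mu_*(N,\alpha,p)}{(p_F-p)^{\vartheta}}
=\frac1J\Big(\frac{N^2}{\alpha^2\vartheta}\Big)^{\vartheta}\Big(\frac I{1-\vartheta}\Big)^{1-\vartheta}.
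\]
\end{theorem}

The proofs compare three rates of spatial decay:
\[
b=\frac\alpha{p-1},\qquad \gamma=\frac q{p-q}\quad(q<p),\qquad
d=\begin{cases}N+\alpha,&\alpha<2,\\ \infty,&\alpha=2.\end{cases}
\]
The condition $p\le p_F$ means $b\ge N$, and $p>p_0$ means $b<d$. We always have $q_s(p)<p$. For $q<p$, the number $q-q_s(p)$ has the sign of $\gamma-b$, and $q-q_*(p)$ has the sign of $\gamma-\min\{b,d\}$.

\section{Existence, comparison, and a blow-up criterion}

Write $\cH w=w_t+\cL w+\mu|\nabla w|^q$. Some of our barriers change sign, so we read \eqref{eq} as $\cH u=u_+^p$. Its mild form is
\begin{equation}\label{duh}
u(t)=P_t*u_0+\int_0^tP_{t-s}*\big(u_+^p-\mu|\nabla u|^q\big)(s)\,ds .
\end{equation}

\begin{proposition}\label{prop:local}
Equation \eqref{duh} has a unique maximal solution
\[
u\in L^\infty_{loc}([0,T^*),W^{1,\infty})\cap C([0,T^*),C_b),
\]
and its $W^{1,\infty}$-norm is unbounded if $T^*<\infty$. For $0<\tau<T<T^*$, the functions $u_t$ and $D^2u$ are continuous and bounded on $\R^N\times[\tau,T]$. For fixed exponents, the bounds depend only on $\tau$ and on upper bounds for $\mu$ and $\sup_{t\le T}\|u(t)\|_{W^{1,\infty}}$.
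\end{proposition}

\begin{proof}
This is standard; cf.\ \cite[Proposition 3.1]{KW} and \cite{DI}. The nonlinearity is locally Lipschitz in $(u,\nabla u)$, and $\|\nabla P_t\|_1=Ct^{-1/\alpha}$ is integrable at $0$. Hence \eqref{duh} is solved by contraction, on a time interval determined by $\|u_0\|_{W^{1,\infty}}$.

For the regularity, use $\|P_t*f\|_{C^{r'}}\le Ct^{-(r'-r)/\alpha}\|f\|_{C^r}$ for $t\le1$ and $r\le r'$. If $u$ is bounded in $C^{1+r}$ with $0\le r<1$, the nonlinearity is bounded in $C^r$. By \eqref{duh}, $u$ is then bounded in $C^{r'}$ at later times, for each $r'<r+\alpha$. Since $\alpha>1$, finitely many steps give $r'>2$. Interpolation gives the continuity of $D^2u$ in time, and the equation gives that of $u_t$.
\end{proof}

The next lemma is a variant of the maximum principles in \cite{KW,DI}.

\begin{lemma}\label{lem:comp}
Let $w,v$ be bounded and continuous on $\R^N\times[t_0,T]$, and of class $C^{2,1}$ with bounded gradients for $t>t_0$. Let $g$ have Lipschitz constant $\Lambda$ on an interval containing their ranges. If $\cH w-g(w)\le\cH v-g(v)$, then
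\[
w-v\le e^{\Lambda(t-t_0)}\sup_x\,(w-v)_+(x,t_0).
\]
It suffices to assume the smoothness of $v$ and the differential inequality for $x\ne0$, provided that $\limsup_{x\to0}(v(x,t)-v(0,t))/|x|<0$ for each $t$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and $z=w-v$. The function $\cL\jb x$ is bounded, because $\alpha>1$. Fix $K>0$. If the conclusion fails, then for small $\e>0$ the function $e^{-\Lambda t}z-\e(\jb x+Kt)$ attains a positive maximum at a point with $t>0$. In the second situation of the lemma this point has $x\neq0$. At this point $z>0$ and
\[
z_t\ge\Lambda z+\e Ke^{\Lambda t},\qquad \cL z\ge-C\e e^{\Lambda t},\qquad|\nabla z|\le\e e^{\Lambda t}.
\]
Thus $\cH w-\cH v\ge\Lambda z+(K-C)\e e^{\Lambda t}$, with $C$ independent of $K$ and $\e$. For $K>C$ this contradicts $g(w)-g(v)\le\Lambda z$.
\end{proof}

We use the lemma with $g(s)=s_+^p$ and with $g=0$. It gives $u\ge0$. Applied to $u$ and its translates, it gives $\|\nabla u(t)\|_\infty\le e^{pL^{p-1}t}\|\nabla u_0\|_\infty$ as long as $u\le L$. Hence $u$ itself is unbounded if $T^*<\infty$, and a solution that starts below a bounded global supersolution is global.

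Fix a smooth function $0\le\chi\le1$, equal to $1$ on $B_2$ and supported in $B_3$. Put $\phi=\chi^k$ with an integer $k>q/(q-1)$. Then
\begin{equation}\label{phi}
|\nabla\phi|^q\le C\phi,\qquad\phi^p\in C^2_c(\R^N).
\end{equation}
We measure the size of a solution by
\[
\Theta(t)=t^{b/\alpha}\min_{|x|\le t^{1/\alpha}}u(x,t).
\]
For $\alpha=2$, part (a) below is close to the criteria that Souplet and Weissler \cite{SW} obtained from self-similar subsolutions.

\begin{lemma}\label{lem:crit}
{\rm(a)} Let $q<p$. There is $K=K(N,\alpha,p,q)$, locally bounded in $(p,q)$, such that $T^*<\infty$ whenever $u(t_0)\ge A$ on $B_R$ for some $t_0$, where
\begin{equation}\label{crit}
AR^b\ge K,\qquad AR^\gamma\ge K\mu^{1/(p-q)} .
\end{equation}

{\rm(b)} Let $q\ge p$. If $u$ is global and $\Theta(t)\to\infty$, then $u(t)\to\infty$ locally uniformly.
\end{lemma}

\begin{proof}
We may suppose that $u$ is global. Set
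\[
\theta=1+\frac1{4p},\qquad\tau(A)=\frac{A^{1-p}}{2p},\qquad\rho(A)=K_0\max\big\{A^{-1/b},\ \mu^{1/q}A^{(q-p)/q}\big\}.
\]
We claim that, for a large constant $K_0$,
\begin{equation}\label{step}
u(t_0)\ge A\ \text{ on } x_0+B_{\rho(A)}\quad\Longrightarrow\quad u(x_0,t_0+\tau(A))\ge\theta A .
\end{equation}
Put $y=3(x-x_0)/\rho(A)$ and $s=A^{p-1}(t-t_0)\in[0,1/(2p)]$, and let
\[
w=A\big(\phi(y)+s\phi(y)^p-s/2\big).
\]
Then $w(t_0)\le u(t_0)$ and $w_t=A^p(\phi^p-1/2)$, while
\[
w_+^p\ge A^p(\phi-s/2)_+^p\ge A^p(\phi^p-ps/2)\ge A^p(\phi^p-1/4).
\]
Moreover, $\cL w+\mu|\nabla w|^q\le CA\rho^{-\alpha}+C\mu A^q\rho^{-q}\le A^p/4$ if $K_0$ is large. So $w$ is a subsolution. Its value at $y=0$, $s=1/(2p)$ is $\theta A$, which proves \eqref{step}.

Let $A_j=\theta^jA$. By induction, if $u(t_0)\ge A$ on $B_R$, then
\begin{equation}\label{iter}
u\Big(x,\,t_0+\sum_{j<n}\tau(A_j)\Big)\ge A_n\qquad\text{for }|x|\le R-\sum_{j<n}\rho(A_j).
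\end{equation}
The time increments add up to at most $CA^{1-p}$.

(a) If $q<p$, then $\sum_j\rho(A_j)\le C\rho(A)$. This is less than $R$ under \eqref{crit}, if $K$ is large. Then $u(0,\cdot)$ is unbounded on a bounded time interval, a contradiction.

(b) Fix $L>1$. We have $\rho(A')\le C_L(A')^{-1/b}$ for all $A'\le L$. For large $t$, put $A=\Lambda t^{-b/\alpha}$, let $n$ be the first index with $A_n\ge L$, and put $t_0=t-\sum_{j<n}\tau(A_j)$ and $R=(t/2)^{1/\alpha}$. If $\Lambda=\Lambda(L)$ is large, then $t_0\ge t/2$ and $\sum_{j<n}\rho(A_j)\le R/2$. Since $\Theta\to\infty$, we have $u(t_0)\ge A$ on $B_R$ for all large $t$. By \eqref{iter}, $u(t)\ge L$ on $B_{R/2}$.
\end{proof}

\section{Mass evolution and blow-up}

For $0<s\le t$, let
\[
\phi_s(x)=s^{-N/\alpha}\phi(xs^{-1/\alpha}),\qquad z_s(t)=e^{-(t-s)\cL}\phi_s .
\]
All these functions have mass $\|\phi\|_1$. The following lemma bounds their rate of absorption pointwise and uniformly in $s$.

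\begin{lemma}\label{lem:z}
There are constants $C_1,c_1>0$, locally uniform in $q$, such that for $0<s\le t$
\[
|\nabla z_s|^q\le C_1t^{-\sigma}z_s\quad\text{in }\R^N,\qquad z_s\ge c_1t^{-N/\alpha}\quad\text{for }|x|\le t^{1/\alpha}.
\]
If $t\ge2s$, the second bound holds for $|x|\le3t^{1/\alpha}$.
\end{lemma}

\begin{proof}
Since $z_s(x,t)=s^{-N/\alpha}z_1(xs^{-1/\alpha},t/s)$, we may take $s=1$. For $t\le2$, Jensen's inequality and \eqref{phi} give $|\nabla z_1|^q\le e^{-(t-1)\cL}|\nabla\phi|^q\le Cz_1$. For $t\ge2$, H\"older's inequality and \eqref{P3} give
\[
|\nabla z_1|^q\le\|\phi\|_1^{q-1}\,|\nabla P_{t-1}|^q*\phi\le Ct^{-\sigma}z_1 .
\]
The function $z_1$ is continuous and positive on $B_2\times[1,2]$. For $t\ge2$, $|x|\le3t^{1/\alpha}$ and $|y|\le3$, we have $P_{t-1}(x-y)\ge ct^{-N/\alpha}$. The lower bounds follow.
\end{proof}

The support of $\phi_s$ shrinks to a point as $s\to0$. So, after a translation in space and time, any solution is {\it normalized} in the following sense: it starts at a time $s_0\in(0,1]$, and $u(s_0)\ge\e\phi_{s_0}$ for some $\e>0$.

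The next lemma is a pointwise form of the lower bound in the mass dichotomy of \cite{KW}. Time-dependent multiples of linear solutions are classical barriers; a Gaussian supersolution of this kind is used in \cite{JSS}. For $\alpha=2$ the resulting rates are those of \cite{BKL,GL}.

\begin{lemma}\label{lem:mass}
A normalized global solution satisfies $u\ge m(t)z_{s_0}$, where
\begin{equation}\label{m}
m(t)=\Big(\e^{1-q}+(q-1)\mu C_1\int_{s_0}^ts^{-\sigma}ds\Big)^{-1/(q-1)}.
\end{equation}
In particular, $\Theta(t)\ge c_1m(t)t^{(b-N)/\alpha}$. If $q<q_c$ and $a=(\alpha-q)/(q-1)$, then
\begin{equation}\label{masym}
\lim_{t\to\infty}t^{(a-N)/\alpha}m(t)=c_2\,\mu^{-1/(q-1)},
\end{equation}
where $c_2>0$ depends neither on $\mu$ nor on the solution.
\end{lemma}

\begin{proof}
We have $m'=-\mu C_1t^{-\sigma}m^q$. By Lemma \ref{lem:z}, $\cH(mz_{s_0})\le0\le\cH u$, and Lemma \ref{lem:comp} applies. Formula \eqref{masym} follows from $(1-\sigma)/(q-1)=(a-N)/\alpha$.
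\end{proof}

When $p=p_F$ we also need the mass produced by the source. As in the undamped problem \cite{W}, it grows logarithmically. We show that it survives the absorption.

\begin{lemma}\label{lem:log}
Let $p\le p_F$ and $0<\e_1\le1$. Suppose that $u\ge\e_1t^{-N/\alpha}$ for $|x|\le3t^{1/\alpha}$ and $2\le t\le T$. Then $\Theta(T)\ge c_1n(T)\log T$, where
\[
n(t)=\Big(\e_1^{p(1-q)}+(q-1)\mu C_1\int_2^t(1+\log s)^{q-1}s^{-\sigma}ds\Big)^{-1/(q-1)}.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $u(2)\ge\e_1^p\phi_2$ and $u^p\ge\e_1^pt^{-1}\phi_t$ for $2\le t\le T$. Put
\[
Z(t)=z_2(t)+\int_2^tz_s(t)\,\frac{ds}s ,\qquad\text{so that}\qquad \partial_tZ+\cL Z=t^{-1}\phi_t .
\]
This is a superposition of the functions $z_s$ with total weight $1+\log(t/2)$. By Lemma \ref{lem:z} and H\"older's inequality,
\[
|\nabla Z|^q\le C_1(1+\log t)^{q-1}t^{-\sigma}Z .
\]
Hence $\cH(nZ)\le nt^{-1}\phi_t\le u^p=\cH u$, and $u\ge nZ$ by Lemma \ref{lem:comp}. Finally, $Z\ge c_1t^{-N/\alpha}\log t$ for $|x|\le t^{1/\alpha}$, and $b\ge N$.
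\end{proof}

For $\alpha<2$, mass that has jumped far away is hardly absorbed at all. The mass identity makes this precise.

\begin{lemma}\label{lem:tail}
If $\alpha<2$, a normalized global solution satisfies
\[
\liminf_{|x|\to\infty}|x|^du(x,t)\ge\kappa\|\phi\|_1\int_{s_0}^tm(s)\,ds=:2\ell(t),\qquad t>s_0 .
\]
Consequently, for each $t>s_0$ and all sufficiently large $R$,
\begin{equation}\label{tail}
u(t)\ge\ell(t)R^{-d}\quad\text{on }B_R .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ solve $\cH v=0$ with $v(s_0)=v_0=\e\phi_{s_0}$. The local theory of Section 3 applies without the source. It shows that $v$ is global and $\|\nabla v(t)\|_\infty\le\|\nabla v_0\|_\infty$; cf.\ \cite[Theorem 2.1]{KW}. By comparison, $mz_{s_0}\le v\le u$. To shorten the formulas we now count time from $s_0$. It suffices to prove that
\begin{equation}\label{tailid}
\lim_{|x|\to\infty}|x|^dv(x,t)=\kappa\int_0^t\|v(s)\|_1\,ds .
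\end{equation}

By Duhamel's formula and \eqref{P2},
\[
|\nabla v(t)|\le P_t*|\nabla v_0|+C\int_0^t(t-s)^{-1/\alpha}P_{t-s}*|\nabla v(s)|\,ds .
\]
Iterate this inequality, using the semigroup property. With $\lambda=1-1/\alpha$, the $j$th term is at most $(Ct^\lambda)^j\,\Gamma(1+j\lambda)^{-1}P_t*|\nabla v_0|$. The remainder tends to zero, because $\nabla v$ is bounded. Therefore
\[
|\nabla v(t)|\le C_T\,P_t*|\nabla v_0|\le C_T\jb x^{-d},\qquad t\le T.
\]

Next, if $|f|\le\jb x^{-dq}$ and $0<\tau\le T$, then
\[
|x|^d|P_\tau*f(x)|\le C_T,\qquad\lim_{|x|\to\infty}|x|^dP_\tau*f(x)=\kappa\tau\int f\,dy .
\]
Indeed, for $|y|\le|x|/2$ the factor $|x|^dP_\tau(x-y)$ is at most $C\tau$, and it tends to $\kappa\tau$ for each fixed $y$. The region $|y|>|x|/2$ contributes at most $C|x|^d\jb x^{-dq}$. Applying this to Duhamel's formula, with dominated convergence in time, we get
\[
\lim_{|x|\to\infty}|x|^dv(x,t)=\kappa\Big(t\|v_0\|_1-\mu\int_0^t(t-s)\|\nabla v(s)\|_q^q\,ds\Big).
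\]
Integration of Duhamel's formula in $x$ gives the mass identity of \cite{KW},
\[
\|v(t)\|_1=\|v_0\|_1-\mu\int_0^t\|\nabla v(s)\|_q^q\,ds,
\]
and \eqref{tailid} follows. Since $u(t)$ is continuous and positive, so does \eqref{tail}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:blow}]
Let $u$ be a normalized global solution. Suppose first that $q>q_s(p)$. We claim that $\Theta(t)\to\infty$. There are three cases.

If $p<p_F$ and $q\ge q_c$, then $b>N$, and $m(t)\ge c(\log t)^{-1/(q-1)}$ for large $t$. The claim follows from Lemma \ref{lem:mass}.

If $p<p_F$ and $q<q_c$, it follows from \eqref{masym}, because $q>q_s(p)$ is equivalent to $a<b$.

If $p=p_F$, then $q>q_c$ and $\sigma>1$. So $m$ has a positive limit, and the hypothesis of Lemma \ref{lem:log} holds for all $T$ with a single $\e_1$. The function $n$ also has a positive limit, and $\Theta(T)\ge c\log T$.

For $q\ge p$, assertion (b) now follows from Lemma \ref{lem:crit}(b). For $q<p$, take $R=t^{1/\alpha}$ and $A=\Theta(t)R^{-b}$. Since $\gamma>b$, condition \eqref{crit} holds for large $t$, a contradiction.

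There remains the case $q_*(p)<q\le q_s(p)$. Here $\alpha<2$, $q<p$ and $d<\gamma\le b$. Fix $t>s_0$ and take $A=\ell(t)R^{-d}$, as in \eqref{tail}. Then \eqref{crit} holds for large $R$, which is again a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:crit}(b)]
Here $a=b=\gamma=d=N+\alpha$. Suppose that $u$ is a normalized global solution. By \eqref{masym}, $m(t)\ge c/t$ for large $t$, so $\ell(t)\to\infty$. Choose $t$ with $\ell(t)\ge K\max\{1,\mu^{1/(p-q)}\}$. Then \eqref{tail} gives \eqref{crit}, a contradiction.
\end{proof}

\section{Global solutions when absorption dominates}

We need two properties of power-like profiles.

\begin{lemma}\label{lem:psi}
Let $0<k<\infty$, and let $\psi=(1+|x|)^{-k}$ or $\psi=\jb x^{-k}$. If $k\le d$, then $\cL\psi\ge-C\psi$ for $x\ne0$. If $k<d$, then $\cL\psi=o(\psi)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For large $C$, the function $\psi-C|x|^2$ is a concave nonincreasing function of $|x|$, and hence is concave on $\R^N$. Therefore
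\[
2\psi(x)-\psi(x+h)-\psi(x-h)\ge-C\min\{1,|h|^2\},
\]
and $\cL\psi\ge-C$ for $x\neq0$. Now let $|x|\ge2$. If $\alpha=2$, then $|\cL\psi|\le C|x|^{-k-2}$. If $\alpha<2$, apply Taylor's formula in \eqref{L} for $|h|\le|x|/2$, and split the remaining integral according to whether $|x\pm h|\le|x|$. This gives
\[
|\cL\psi(x)|\le C|x|^{-k-\alpha}+C|x|^{-N-\alpha}\int_{|y|\le|x|}\psi(y)\,dy .
\]
The right-hand side is $O(\psi)$ for $k=d$, and $o(\psi)$ for $k<d$.
\end{proof}

The following supersolution spreads faster than diffusion. Like solutions of first-order Hamilton--Jacobi equations, it has a corner at its maximum.

\begin{proposition}\label{prop:cone}
If $q<p$, $\gamma<b$ and $\gamma\le d$, then small solutions decay for every $\mu>0$.
\end{proposition}

\begin{proof}
Put $\nu=\gamma(p-1)$. Then $1<\nu<\alpha$, because $q>1$ and $\gamma<b$. Also $(\gamma+1)q=\gamma p=\gamma+\nu$. Choose $\beta\in(1/\alpha,1/\nu)$ and set
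\[
w=\zeta(t)\varrho^{-\gamma},\qquad\varrho=t^\beta+|x| .
\]
By Lemma \ref{lem:psi} and scaling, for $x\ne0$,
\[
\frac{\cH w-w^p}{w}\ge\frac{\zeta'}\zeta-Ct^{-\alpha\beta}-\gamma\beta t^{\beta-1}\varrho^{-1}+\big(\mu\gamma^q\zeta^{q-1}-\zeta^{p-1}\big)\varrho^{-\nu}.
\]
Fix $\zeta_0>0$ with $(2\zeta_0)^{p-q}<\mu\gamma^q$. For $\zeta\in[\zeta_0,2\zeta_0]$ the last bracket has a positive lower bound. By Young's inequality, the right-hand side is then at least $\zeta'/\zeta-h(t)$, where
\[
h(t)=Ct^{-\alpha\beta}+Ct^{-(1-\beta)\nu/(\nu-1)} .
\]
The choice of $\beta$ makes $h$ integrable at infinity. Take $t_0$ with $\int_{t_0}^\infty h\,dt\le\log2$, and let $\zeta(t)=\zeta_0\exp\int_{t_0}^th\,ds$. Then $w$ is a supersolution for $x\ne0$, $t\ge t_0$, and it satisfies the corner condition of Lemma \ref{lem:comp}. If $u_0\le w(t_0)$, we conclude that
\[
u(t)\le w(t_0+t)\le2\zeta_0(t_0+t)^{-\beta\gamma}.\qedhere
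\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:global}, and of Theorem \ref{th:crit}(a) for $p<p_0$]
If $q<q_*(p)$, then $\gamma<\min\{b,d\}$. If $q=q_*(p)$ and $p<p_0$, then $\gamma=d<b$. Proposition \ref{prop:cone} covers both cases.

If $p>p_F$, we use the classical supersolution $\zeta(t)P_t$, $t\ge1$, where $\zeta'=\|P_t\|_\infty^{p-1}\zeta^p$. Since $\|P_t\|_\infty^{p-1}$ is integrable at infinity, $\zeta$ is bounded when $\zeta(1)$ is small.
\end{proof}

\section{The self-similar case}

In this section $q=q_s(p)$ and $p_0<p\le p_F$. Thus $\gamma=b\in[N,d)$ and $q<\alpha$. Equation \eqref{eq} is invariant under $u\mapsto\lambda^bu(\lambda x,\lambda^\alpha t)$. Put $\delta=(b-N)/\alpha\ge0$ and
\[
\cA F=\cL F-\frac1\alpha(NF+y\cdot\nabla F),\qquad\cR[F]=\cA F-\delta F+\mu|\nabla F|^q-F_+^p .
\]
For $w=t^{-b/\alpha}F(y,\tau)$, with $y=xt^{-1/\alpha}$ and $\tau=\log t$, we have
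\begin{equation}\label{sim}
\cH w-w_+^p=t^{-1-b/\alpha}\big(\partial_\tau F+\cR[F]\big).
\end{equation}
In particular, small solutions decay if $\cR[F]\ge0$ for some positive $F\in C^2_b(\R^N)$. Note also that $\cA P=0$.

To show that the threshold $\mu_*$ is attained, we need a gradient bound that does not depend on the initial gradient.

\begin{lemma}\label{lem:grad}
If a solution satisfies $u\le L$ on $\R^N\times[0,T]$, where $T\le1$ and $\mu\le\bar\mu$, then $t^{1/\alpha}\|\nabla u(t)\|_\infty\le C(L,\bar\mu)$ for $0<t\le T$.
\end{lemma}

\begin{proof}
Let $B<\infty$ be the supremum of the left-hand side. Duhamel's formula on $[(1-\eta)t,t]$, with $0<\eta\le1/2$, gives
\[
B\le C\big(\eta^{-1/\alpha}+\eta^{1-1/\alpha}B^q\big),\qquad C=C(L,\bar\mu).
\]
If $B^q\ge2$, take $\eta=B^{-q}$. Then $B\le2CB^{q/\alpha}$, which bounds $B$ because $q<\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:crit}(c)]
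Let $\mu_*$ be the infimum of those $\mu>0$ for which a global solution exists.

{\it Step 1: $\mu_*>0$.} Here $q<q_c$ and $a=b$. By Lemma \ref{lem:mass}, every normalized global solution satisfies
\begin{equation}\label{univ}
\liminf_{t\to\infty}\Theta(t)\ge c_1c_2\,\mu^{-1/(q-1)} .
\end{equation}
For small $\mu$ this contradicts Lemma \ref{lem:crit}(a).

{\it Step 2: $\mu_*<\infty$.} Fix $k\in(b,d)$ and let $G(y)=\jb{y/r}^{-k}$. Since $\cL G(0)=cr^{-\alpha}$ with $c>0$, we can fix $r$ so small that $\cA G-\delta G>0$ at the origin. By Lemma \ref{lem:psi}, $(\cA G-\delta G)/G\to(k-b)/\alpha>0$ at infinity. Hence $\cA G-\delta G\ge cG$ outside a compact annulus that does not contain the origin. For a fixed small $\e>0$, it follows that $\cR[\e G]\ge0$ outside this annulus, for every $\mu$. On the annulus $|\nabla G|$ has a positive minimum, so $\cR[\e G]\ge0$ there when $\mu$ is large.

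{\it Step 3: a bounded global solution for $\mu=\mu_*$.} Take global solutions $u_n$ with parameters $\mu_n\to\mu_*$. The functions $Y_n(t)=\|u_n(t)\|_\infty^{p-1}$ are continuous and positive. By \eqref{univ}, there is $h\in(0,1]$ such that $S_n=\sup_{t>0}tY_n(t)\ge4h$ for all $n$. We claim that there are times $t_n>h/Y_n(t_n)$ with
\begin{equation}\label{doubling}
Y_n(t)\le4Y_n(t_n)\qquad\text{for }-h\le(t-t_n)Y_n(t_n)\le n .
\end{equation}

If $S_n<\infty$, choose $t_n$ with $t_nY_n(t_n)\ge S_n/2$. Then $h/Y_n(t_n)\le t_n/2$, and for $t\ge t_n/2$ we have $Y_n(t)\le2S_n/t_n\le4Y_n(t_n)$.

If $S_n=\infty$, we use the doubling argument of \cite{PQS}. Start from $r_0$ with $r_0Y_n(r_0)>2n$. As long as possible, choose $r_{j+1}$ with
\[
|r_{j+1}-r_j|\le n/Y_n(r_j),\qquad Y_n(r_{j+1})>2Y_n(r_j).
\]
All the intervals involved lie in $\{|t-r_0|\le2n/Y_n(r_0)\}$. This is a compact subset of $(0,\infty)$, on which $Y_n$ is bounded. So the process stops, and its last point satisfies \eqref{doubling}.

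Let $A_n=\|u_n(t_n)\|_\infty$, choose $x_n$ with $u_n(x_n,t_n)\ge A_n/2$, and put
\[
U_n(x,t)=A_n^{-1}u_n\big(x_n+A_n^{-1/b}x,\ t_n+A_n^{1-p}t\big).
\]
This function solves \eqref{eq} with parameter $\mu_n$. It satisfies $U_n(0,0)\ge1/2$, and $0\le U_n\le4^{1/(p-1)}$ for $-h\le t\le n$. Lemma \ref{lem:grad}, applied on intervals of length $h/2$, bounds $\nabla U_n$ for $-h/2\le t\le n$, uniformly in $n$. Proposition \ref{prop:local} then bounds $\partial_tU_n$ and $D^2U_n$ for $0\le t\le n$.

Along a subsequence, $U_n$ and $\nabla U_n$ converge boundedly and locally uniformly in $\R^N\times[0,\infty)$. Passing to the limit in \eqref{duh}, we obtain a bounded global solution $U$ for $\mu=\mu_*$, with $U(0,0)\ge1/2$. For $\mu>\mu_*$ the function $U$ is a supersolution, so the solution with datum $U(\cdot,0)$ is global and bounded.
\end{proof}

It remains to study the neighborhood of $(p_F,q_c)$. For the heat equation with critical gradient absorption and no source, Gallay and Lauren\c cot \cite{GL} reduced the dynamics to an equation for the mass. We obtain a reduction of this kind through barriers. The next lemma says that a term with negative integral can be dominated pointwise by means of a corrector. From now on, $\psi=\jb y^{-N-1}$. By \eqref{P1}, both $P$ and $|\nabla P|$ are $o(\psi)$ at infinity.

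\begin{lemma}\label{lem:corr}
Let $f$ be continuous, with $f=o(\psi)$ at infinity and $\int f\,dy<0$. Then there is $\Psi\in C_b^2(\R^N)$, positive outside a ball, such that
\[
|\Psi|+|\nabla\Psi|\le C\psi,\qquad\cA\Psi\ge f+c\psi .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi}, $\cA\psi/\psi\to1/\alpha\ge1/2$ at infinity. So $\cA\psi\ge\psi/4-h$ for some $0\le h\in C_c^\infty$. For small $\e>0$, the function $f+\e h-\e\psi/8$ has negative integral and is negative outside a ball. Cut it off far away, approximate the result from above, and add a nonnegative bump. This produces $g\in C_c^\infty$ with
\[
g\ge f+\e h-\e\psi/8,\qquad\int g\,dy=0 .
\]
Put $g_s=s^{-N/\alpha}g(\cdot\,s^{-1/\alpha})$ and
\[
H=\int_0^1P_{1-s}*g_s\,\frac{ds}s .
\]
For each $j\ge0$ and $0<s<1$,
\[
|D^j(P_{1-s}*g_s)(y)|\le C_js^{1/\alpha}\jb y^{-N-\alpha}.
\]
For $s\le1/2$ this follows from \eqref{P1} and the mean value theorem, since $g_s$ has integral zero and support in $B_{Cs^{1/\alpha}}$. For $s\ge1/2$, put the derivatives on $g_s$ and use $\|P_t\|_1=1$ and $P_t(y)\le Ct|y|^{-N-\alpha}$. Thus $H$ is smooth, and $D^jH=o(\psi)$ at infinity.

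By scaling, $V(x,t)=t^{-N/\alpha}H(xt^{-1/\alpha})$ equals $\int_0^tP_{t-s}*g_s\,ds/s$. Hence $\partial_tV+\cL V=t^{-1}g_t$. At $t=1$ this reads $\cA H=g$. The function $\Psi=\e\psi+H$ has the required properties, with $c=\e/8$.
\end{proof}

Fix $\eta\in(0,1)$, and put $I_\pm=(1\pm\eta)I$ and $J_\pm=(1\mp\eta)J$. The functions
\[
\Gamma_\pm(M)=\delta M+I_\pm M^p-\mu J_\pm M^q
\]
are upper and lower versions of the right-hand side of \eqref{formal} in self-similar variables.

\begin{proposition}\label{prop:ode}
Given $\eta$ and $\bar\mu$, there are $M_1>0$ and $p_1<p_F$ with the following property. For $p_1\le p\le p_F$ and $\mu\le\bar\mu$, there are functions $F_M^\pm\in C^2_b(\R^N)$, $0<M\le M_1$, such that:

{\rm(i)} $F_M^+>0$, and $\cR[F_M^+]\ge0$ whenever $\Gamma_+(M)\le0$;

{\rm(ii)} $F_M^-\le2MP$ in $\R^N$, $F_M^-\ge MP/2$ on $B_3$, and $\Gamma_-(M)\,\partial_MF_M^-+\cR[F_M^-]\le0$.
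\end{proposition}

\begin{proof}
Fix one of the two signs. The functions
\[
f_1=\pm\big(P^{p_F}-I_\pm P\big),\qquad f_2=\pm\big(J_\pm P-|\nabla P|^{q_c}\big)
\]
have integrals $-\eta I$ and $-\eta J$. Let $\Psi_1,\Psi_2$ be their correctors from Lemma \ref{lem:corr}. They do not depend on $p$, $\mu$ or $M$. Set
\[
E=M^p\Psi_1+\mu M^q\Psi_2,\qquad F=F_M^\pm=MP\pm E,\qquad\omega=M^p+\mu M^q .
\]
Below, $o(1)$ refers to $(M,p)\to(0,p_F)$ and is uniform in $y$ and in $\mu\le\bar\mu$. We have $|E|+|\nabla E|\le C\omega\psi$ and $\omega/M=o(1)$, and $E>0$ outside a fixed ball. This proves the pointwise bounds on $F_M^\pm$.

For $s\ge0$ in a bounded interval, $|s^p-s^{p_F}|+|s^q-s^{q_c}|=o(1)s$. Therefore
\[
F_+^p=M^p\big(P^{p_F}+o(1)\psi\big),\qquad|\nabla F|^q=M^q\big(|\nabla P|^{q_c}+o(1)\psi\big).
\]
Also $\delta F=\delta MP+o(1)\omega\psi$. Since $\cA P=0$, we obtain
\[
\pm\big(\cR[F]+\Gamma_\pm(M)P\big)=\cA E-M^pf_1-\mu M^qf_2+o(1)\omega\psi\ge(c-o(1))\,\omega\psi .
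\]
This gives (i). It also gives (ii), because
\[
\big|\Gamma_-(M)(\partial_MF_M^--P)\big|\le C(\delta M+\omega)\frac\omega M\,\psi=o(1)\omega\psi .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:crit}(a) for $p=p_F$]
Here $\delta=0$ and $q<p$. For any $\mu>0$ we thus have $\Gamma_+(M)<0$ for small $M$. Apply Proposition \ref{prop:ode}(i) with $\bar\mu=\mu$, and then \eqref{sim}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:asym}]
Fix $\eta$ and take $\bar\mu=1$. Since $(p-q)/(p-1)=q/\alpha$, we have
\[
\mu_\pm:=\min_{M>0}\frac{\delta M+I_\pm M^p}{J_\pm M^q}
=\frac1{J_\pm}\Big(\frac{\delta}{q/\alpha}\Big)^{q/\alpha}\Big(\frac{I_\pm}{1-q/\alpha}\Big)^{1-q/\alpha}.
\]
The minimum is attained where $M^{p-1}=\delta(q-1)/(I_\pm(p-q))$. Both $\mu_\pm$ and the minimizers tend to zero as $p\uparrow p_F$. We show that
\begin{equation}\label{squeeze}
\mu_-\le\mu_*\le\mu_+\qquad\text{for $p$ close to $p_F$.}
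\end{equation}
For $\mu=\mu_+$, the function $\Gamma_+$ vanishes at the minimizer. So the upper bound follows from Proposition \ref{prop:ode}(i).

Let $\mu<\mu_-$, and suppose that $u$ is a normalized global solution. By Lemma \ref{lem:mass},
\[
u(s_0+1)\ge c\,P*\phi_{s_0}\ge cP .
\]
The last inequality follows from \eqref{P2} if $\alpha<2$. If $\alpha=2$, it follows from $P(x-y)\ge P(x)e^{-|y|^2/4}$ for $x\cdot y\ge0$. Shift time so that $u(1)\ge cP$, and solve
\[
M'(\tau)=\Gamma_-(M(\tau)),\qquad M(0)=\min\{c/2,M_1\}.
\]
Since $\Gamma_->0$ on $(0,\infty)$, the function $M$ reaches $M_1$ at a finite time $\tau_1$. By \eqref{sim}, Proposition \ref{prop:ode}(ii) and comparison,
\[
u(x,t)\ge t^{-b/\alpha}F^-_{M(\log t)}(xt^{-1/\alpha}),\qquad1\le t\le e^{\tau_1}.
\]
Rescale $u$ with $\lambda^\alpha=e^{\tau_1}$. This gives a global solution, still denoted by $u$, with $u(1)\ge\e\phi$. The number $\e=\frac12M_1\min_{B_3}P$ does not depend on $p$ or $\mu$.

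The constants $K,C_1,c_1$ can be chosen independently of $p$ near $p_F$. Put $\e_1=\min\{1,c_1\e/2\}$, and fix $T>2$ with $\frac12c_1\e_1^{p_F}\log T\ge K$. Recall that $\mu<\mu_-\to0$. For $p$ close to $p_F$, formula \eqref{m} with $s_0=1$ therefore gives $m\ge\e/2$ on $[1,T]$, so Lemma \ref{lem:log} applies. For the same reason, $n(T)\ge\frac12\e_1^{p_F}$. Hence $\Theta(T)\ge K$. Since $\gamma=b$ and $\mu\le1$, Lemma \ref{lem:crit}(a) shows that $u$ blows up. This contradiction proves \eqref{squeeze}.

Finally, $\delta=N(p_F-p)/(\alpha(p-1))\sim(N/\alpha)^2(p_F-p)$. Also $q/\alpha=\vartheta+O(\delta)$, so that $\delta^{q/\alpha}\sim\delta^\vartheta$. Let $p\uparrow p_F$ in \eqref{squeeze}, and then let $\eta\to0$.
\end{proof}

\end{document}
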